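\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Dmf}{\mathfrak{D}}
\newcommand{\Umf}{\mathfrak{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\toP}{\stackrel{\Pp}{\to}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{Escape from an unstable equilibrium with a Jordan block:\\ a short proof of the scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diffusion with small noise is started near a repelling equilibrium whose linearization is a single Jordan block. Bakhtin and Pajor-Gyulai found the joint expansion of its exit time and exit point. We give a short, self-contained proof of their theorem. The drift is linearized on the whole domain, so one application of It\^o's formula describes the path up to the exit. In the new coordinates the exit point is determined by its direction, and this direction is read off from one polynomial and its derivatives.
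\end{abstract}

\section{Introduction}

When a dynamical system is perturbed by noise of small magnitude $\eps$, two basic questions are when and where it leaves a given domain. Near a stable equilibrium, the answers come from the large deviation theory of Freidlin and Wentzell \cite{FW}. Near an unstable one, the exit takes time of order $\log\eps^{-1}$, and one looks for limit theorems.

Kifer \cite{Kif} found the leading term of the exit time and showed that the exit follows the most unstable directions. Eizenberg \cite{Eiz} studied the limiting exit distribution for repelling equilibria. For a simple top eigenvalue, the random correction to the exit time was found by Day \cite{Day} and Bakhtin \cite{Bak08}, and scaling limits for the exit point were applied to heteroclinic networks in \cite{Bak11}.

A Jordan block of size $d$ with eigenvalue $\lambda>0$ behaves differently. The exit time is
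\[
\frac1\lambda\log\eps^{-1}-\frac{d-1}{\lambda}\log\log\eps^{-1}
\]
up to a random term of order one, as Buterakos \cite{But} showed for linear drift. Bakhtin and Pajor-Gyulai \cite{BPG} extended this to nonlinear drift. They also expanded the exit point around its two possible limits up to the order $\log^{-2}\eps^{-1}$, where its fluctuations first appear.

Their proof, the only one we know of, cuts the path into three pieces: up to the exit from a box of size $\eps^\alpha$, from there to the exit from a small fixed box, and from there to the boundary. The durations of the first two pieces are expanded with precision $o(1/\log\eps^{-1})$, and the dependence on $\alpha$ cancels in their sum. The third piece requires the strong Markov property, a finite-time perturbation estimate, and a Poincar\'e map. Later work on distinct eigenvalues \cite{BC} also treats the final passage to the boundary separately.

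We prove the theorem without cutting the path. The argument rests on two observations. First, the coordinates that linearize the drift extend past the boundary. In these coordinates, the position at the exit time $\tau$ is exactly $\eps e^{A\tau}v$, where $A$ is the Jordan block and the random vector $v$ converges as $\eps\downarrow0$. Second, the linear drift is radial on the eigendirection. Transversality at the two limiting exit points therefore means that nearby boundary points are determined by their directions. The direction of $\eps e^{A\tau}v$ does not involve the factor $\eps e^{\lambda\tau}$: the ratios of its coordinates are rational functions of $\tau$. To expand them, it is enough to know $\tau$ up to $o(1)$.

The tools are not new. Conjugation to a linear drift followed by variation of constants is the starting point of \cite{BPG} and of earlier papers such as \cite{Eiz,Bak11}. The local conjugacy goes back to Sternberg \cite{Ste}, and we use the formula that \cite{BPG} takes from \cite{Eiz}. Its extension along orbits is well known, see \cite{LM} and \cite[Proposition~2]{KR}. In dimension one, a conjugacy on the whole interval and our formula for $C^\pm$ appear in \cite{BPG1}, where the path is still cut at an intermediate exit. We construct the conjugacy below, so the proof uses only textbook facts about ordinary and stochastic differential equations.

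Section~\ref{sec:setting} states the theorem. Section~\ref{sec:main} derives it from two lemmas on the linearized system, which are proved in Section~\ref{sec:linear}.

\section{Setting and main result}\label{sec:setting}

Let $\Dmf_0\subset\R^d$ be a bounded domain and $W$ a standard Brownian motion in $\R^d$. For $\eps\in(0,1)$, let $X_\eps$ solve
\[
dX_\eps(t)=b(X_\eps(t))\,dt+\eps\sigma(X_\eps(t))\,dW(t).
\]
The vector field $b$ and the $d\times d$ matrix $\sigma$ are $\Cc^2$ on $\Dmf_0$, and $\langle\sigma(x)v,v\rangle\ge\sigma_{\min}|v|^2$ for all $x,v$ and some $\sigma_{\min}>0$. We write $(S^t)$ for the flow of $b$, and $y^{(i)}$ for the coordinates of $y$ in the standard basis $e_1,\dots,e_d$. We set $y^{(0)}=0$, and $e_i=0$ for $i>d$.

Fix a domain $\Dmf$ with $\bar\Dmf\subset\Dmf_0$. By ellipticity, the exit time
\[
\tau_\Dmf^\eps=\inf\{t>0:\ X_\eps(t)\notin\Dmf\}
\]
is almost surely finite \cite[Lemma~5.7.4]{KS}. The assumptions are these.

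\begin{enumerate}[(I)]
\item The origin belongs to $\Dmf$ and is the only limit point of the flow in $\Dmf$.
\item To each $x\in\bar\Dmf\setminus\{0\}$ corresponds a time $T(x)$ such that $S^tx\in\Dmf$ for all $t<T(x)$ and $S^tx\notin\Dmf$ for $t>T(x)$.
\item We have $b(0)=0$, and $A=Db(0)$ is a Jordan block with eigenvalue $\lambda>0$: $Ae_1=\lambda e_1$ and $Ae_i=\lambda e_i+e_{i-1}$ for $2\le i\le d$.
\end{enumerate}
Let $q_\pm\in\partial\Dmf$ be the points whose backward orbits $\gamma_\pm=\{S^{-t}q_\pm:t\ge0\}$ form, with the origin, a $\Cc^2$ curve $\gamma$ tangent to $e_1$ at $0$. They are labeled so that $\gamma_\pm$ leaves the origin in the direction $\pm e_1$.
\begin{enumerate}
\item[(IV)] Near $q_\pm$, the boundary $\partial\Dmf$ is a $\Cc^2$ hypersurface, transversal to $\gamma$ at $q_\pm$.
\end{enumerate}

The initial condition is $X_\eps(0)=\eps\xi_\eps$, where the random vectors $\xi_\eps$ are independent of $W$ and $\xi_\eps\toP\xi_0$ as $\eps\downarrow0$. Put
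\[
N=\int_0^\infty e^{-As}\sigma(0)\,dW(s),\qquad \chi=\xi_0+N,\qquad A^\pm=\{\pm\chi^{(d)}>0\}.
\]
The Gaussian variable $N^{(d)}$ is independent of $\xi_0$ and has variance $|\sigma(0)^Te_d|^2/(2\lambda)>0$. Hence $\Pp(A^+\cup A^-)=1$, and we may define
\[
\rho=\frac1\lambda\log\frac{(d-1)!\,\lambda^{d-1}}{|\chi^{(d)}|},\qquad
\eta=-\lambda\rho-\lambda\frac{\chi^{(d-1)}}{\chi^{(d)}}.
\]

\begin{theorem}[{Bakhtin and Pajor-Gyulai \cite[Theorem~2.1]{BPG}}]\label{thm:main}
Write $L=\log\eps^{-1}$. There exist constants $C^\pm$, deterministic vectors $h_1^\pm,h_2^\pm$, random variables $\theta_\eps^\pm\toP0$, and random vectors $\mu_\eps^\pm\toP0$ such that, on $A^\pm$,
\begin{align}
\tau_\Dmf^\eps&=\frac1\lambda L-\frac{d-1}{\lambda}\log L+\rho+C^\pm+\theta_\eps^\pm,\label{eq:time}\\
X_\eps(\tau_\Dmf^\eps)&=q_\pm+\left(\frac1L+\frac{(d-1)\log L}{L^2}+\frac{\eta}{L^2}\right)h_1^\pm+\frac{h_2^\pm}{L^2}+\frac{\mu_\eps^\pm}{L^2}.\label{eq:point}
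\end{align}
For $d\ge2$, the vector $h_1^\pm$ is nonzero and tangent to $\partial\Dmf$ at $q_\pm$, and $h_2^\pm$ is tangent as well if $\partial\Dmf$ agrees with a hyperplane near $q_\pm$. For $d=1$, we have $h_1^\pm=h_2^\pm=0$, and $\mu_\eps^\pm=0$ with probability tending to one. In every dimension,
\begin{equation}\label{eq:path}
\sup_{0\le t\le\tau_\Dmf^\eps}\dist(X_\eps(t),\gamma)\toP0,\qquad\eps\downarrow0.
\end{equation}
\end{theorem}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item In \cite{BPG} it is also assumed that $b(x)=Ax+\psi(x)|x|^2$ with $\psi\in\Cc^2$. We do not need this.
\item The events $A^\pm$ are those of \cite{BPG}. So are $\rho$ and $\eta$, up to additive constants that depend on the size of the box used there. Such constants are absorbed into $C^\pm$ and $h_2^\pm$.
\item For $d=1$, the statement in \cite{BPG} reads $\mu_\eps^\pm=0$. This must be understood as above, since otherwise the probability of exit at $q_+$ would not depend on $\eps$. For $b(x)=x$, $\sigma=1$, $\xi_\eps=0$, and $\Dmf=(-1,2)$, that probability is $\int_{-1}^0e^{-x^2/\eps^2}dx\big/\int_{-1}^2e^{-x^2/\eps^2}dx$, which is less than $1/2$ and tends to $1/2$.
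\end{enumerate}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We abbreviate $\tau=\tau_\Dmf^\eps$ and $n=d-1$. We may assume that $X_\eps(0)\in\Dmf$, after replacing $\xi_\eps$ by $0$ on the event $\{\eps\xi_\eps\notin\Dmf\}$, whose probability tends to zero. The exponential of the Jordan block will be used in the form
\begin{equation}\label{eq:exp}
e^{At}v=e^{\lambda t}\bigl(p_v(t)e_1+p_v'(t)e_2+p_v''(t)e_3+\cdots\bigr),\qquad
p_v(t)=\sum_{j=0}^n v^{(j+1)}\frac{t^j}{j!}.
\end{equation}

The first lemma is deterministic and provides the coordinates.

\begin{lemma}\label{lem:coord}
There is a $\Cc^2$ diffeomorphism $f$ from an open set $\Umf\supset\bar\Dmf$ onto an open subset of $\R^d$ such that:
\begin{enumerate}[\rm(a)]
\item $f(0)=0$, $Df(0)=I$, and $Df(x)b(x)=Af(x)$ on $\Umf$.
\item $f(q_\pm)=\pm r_\pm e_1$ with $r_\pm>0$. The set $f^{-1}(\R e_1)$ meets $\bar\Dmf$ exactly in $\gamma$, and meets $\partial\Dmf$ exactly in $\{q_-,q_+\}$.
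\item If $d\ge2$, the map $x\mapsto f(x)/f^{(1)}(x)$ is a $\Cc^2$ diffeomorphism from a neighborhood of $q_\pm$ in $\partial\Dmf$ onto a neighborhood of $e_1$ in the hyperplane $\{y^{(1)}=1\}$. We denote its inverse by $\Phi_\pm$.
\end{enumerate}
\end{lemma}

For $t\le\tau$, define $Y_\eps$ and $\chi_\eps$ by
\begin{equation}\label{eq:Y}
Y_\eps(t)=f(X_\eps(t))=\eps e^{At}\chi_\eps(t),
\end{equation}
and let $K_\eps=\sup_{t\le\tau}|\chi_\eps(t)|$. The second lemma contains all the stochastic analysis.

\begin{lemma}\label{lem:chi}
As $\eps\downarrow0$, the variables $K_\eps$ are bounded in probability, $\tau\toP\infty$, and $\chi_\eps(\tau)\toP\chi$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Once the constants are chosen, \eqref{eq:time} and \eqref{eq:point} define $\theta_\eps^\pm$ and $\mu_\eps^\pm$ on $A^\pm$, and we set them to zero elsewhere. By Lemma~\ref{lem:chi}, every sequence $\eps\downarrow0$ has a subsequence along which, almost surely,
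\begin{equation}\label{eq:as}
\tau\to\infty,\qquad \chi_\eps(\tau)\to\chi,\qquad K_\eps/\tau\to0.
\end{equation}
It suffices to prove almost sure convergence along such subsequences. We therefore fix an outcome in $A^\pm$ satisfying \eqref{eq:as}. The symbols $o$ and $\Oc$ refer to this outcome.

\smallskip
\emph{The direction of exit.} Let $y=Y_\eps(\tau)$, $v=\chi_\eps(\tau)$, and $c=v^{(d-1)}/v^{(d)}$. Then
\[
p_v(t)=\frac{v^{(d)}}{n!}\bigl(t^n+nc\,t^{n-1}+\cdots\bigr),
\]
where all coefficients converge and $v^{(d)}\to\chi^{(d)}\ne0$. By \eqref{eq:exp} and \eqref{eq:Y},
\begin{align}
y^{(1)}&=\eps e^{\lambda\tau}\tau^n\,\frac{\chi^{(d)}}{n!}\,(1+o(1)),\label{eq:size}\\
\frac{y}{y^{(1)}}&=e_1+\frac{p_v'(\tau)}{p_v(\tau)}e_2+\frac{p_v''(\tau)}{p_v(\tau)}e_3+\cdots\notag\\
&=e_1+n\Bigl(\frac1\tau-\frac c{\tau^2}\Bigr)e_2+\frac{n(n-1)}{\tau^2}e_3+\Oc(\tau^{-3}).\label{eq:dir}
\end{align}
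In particular, $y/|y|\to\pm e_1$. If $x$ is a limit point of $X_\eps(\tau)$ in the compact set $\partial\Dmf$, then $f(x)\ne0$, so $f(x)$ is a positive multiple of $\pm e_1$. Lemma~\ref{lem:coord}(b) gives $x=q_\pm$. Thus $X_\eps(\tau)\to q_\pm$ and $y^{(1)}\to\pm r_\pm$.

\smallskip
\emph{The exit time.} Taking logarithms of absolute values in \eqref{eq:size}, we get
\[
\lambda\tau+n\log\tau=L+\log\frac{n!\,r_\pm}{|\chi^{(d)}|}+o(1).
\]
Since $\tau\to\infty$, this forces $\lambda\tau/L\to1$, that is, $\log\tau=\log L-\log\lambda+o(1)$. Hence
\begin{equation}\label{eq:tau}
\lambda\tau=L-n\log L+\lambda\rho+\log r_\pm+o(1),
\end{equation}
which is \eqref{eq:time} with $C^\pm=\lambda^{-1}\log r_\pm$.

\smallskip
\emph{The exit point.} If $d=1$, then $\partial\Dmf=\{q_-,q_+\}$, so $X_\eps(\tau)=q_\pm$ eventually, as claimed. Let $d\ge2$, and let $\delta_\eps=L^{-1}+(n\log L+\eta)L^{-2}$ be the coefficient of $h_1^\pm$ in \eqref{eq:point}. By \eqref{eq:tau} and $c\to\chi^{(d-1)}/\chi^{(d)}$,
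\begin{align*}
\frac1\tau-\frac c{\tau^2}
&=\lambda\Bigl(\frac1L+\frac{n\log L-\lambda\rho-\log r_\pm-\lambda c}{L^2}\Bigr)+o(L^{-2})\\
&=\lambda\Bigl(\delta_\eps-\frac{\log r_\pm}{L^2}\Bigr)+o(L^{-2}).
\end{align*}
With $u_1=\lambda ne_2$ and $u_2^\pm=\lambda^2n(n-1)e_3-(\log r_\pm)u_1$, Lemma~\ref{lem:coord}(c) and \eqref{eq:dir} now give
\[
X_\eps(\tau)=\Phi_\pm\bigl(y/y^{(1)}\bigr)=\Phi_\pm\bigl(e_1+\delta_\eps u_1+L^{-2}u_2^\pm+o(L^{-2})\bigr).
\]
As $L\delta_\eps\to1$, Taylor's formula yields \eqref{eq:point} with
\[
h_1^\pm=D\Phi_\pm(e_1)u_1,\qquad
h_2^\pm=D\Phi_\pm(e_1)u_2^\pm+\tfrac12D^2\Phi_\pm(e_1)[u_1,u_1].
\]
The map $\Phi_\pm$ parametrizes $\partial\Dmf$, so $h_1^\pm$ is a nonzero tangent vector. If $\partial\Dmf$ is a hyperplane near $q_\pm$, the first and second derivatives of $\Phi_\pm$ are parallel to it, and so is $h_2^\pm$.

\smallskip
\emph{The trajectory.} By \eqref{eq:size}, $\eps e^{\lambda\tau}\tau^n$ is bounded. For $i\ge2$ and $\tau\ge1$, formulas \eqref{eq:exp} and \eqref{eq:Y} therefore give
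\[
\sup_{t\le\tau}|Y_\eps^{(i)}(t)|\le d\,K_\eps\,\eps e^{\lambda\tau}\tau^{n-1}=\Oc(K_\eps/\tau)\to0.
\]
On the compact set $\bar\Dmf$, the continuous function $\sum_{i\ge2}|f^{(i)}|$ vanishes only on $\gamma$, by Lemma~\ref{lem:coord}(b). It is thus bounded away from zero outside any neighborhood of $\gamma$, and \eqref{eq:path} follows.
\end{proof}

\section{The linearized system}\label{sec:linear}

\subsection{Linear coordinates on the whole domain}

\begin{proof}[Proof of Lemma \ref{lem:coord}]
(a) In this part we use the inner product for which the vectors $(\lambda/4)^ie_i$ are orthonormal. Then $\|A-\lambda I\|\le\lambda/4$, so $\|e^{At}\|\le e^{5\lambda t/4}$ for $t\ge0$ and $\langle Av,v\rangle\ge\frac34\lambda|v|^2$. Let $\kappa=2\lambda/3$, and choose an open ball $B\subset\Dmf$ centered at $0$ on which $\langle Db(x)v,v\rangle\ge\kappa|v|^2$ for all $v$. Then $\langle b(x),x\rangle\ge\kappa|x|^2$ on $B$. So for $x\in B$ and $t\ge0$, the point $x_t=S^{-t}x$ stays in $B$, and $|x_t|\le e^{-\kappa t}|x|$. Its derivatives in $x$ satisfy
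\[
\frac{d}{dt}\partial_jx_t=-Db(x_t)\,\partial_jx_t,\qquad
\frac{d}{dt}\partial_j\partial_kx_t=-Db(x_t)\,\partial_j\partial_kx_t-D^2b(x_t)[\partial_jx_t,\partial_kx_t].
\]
The homogeneous equation contracts at rate $\kappa$. Hence, uniformly on $B$,
\[
\partial_jx_t=\Oc(e^{-\kappa t}),\qquad
\partial_j\partial_kx_t=\Oc\Bigl(\int_0^te^{-\kappa(t-s)}e^{-2\kappa s}\,ds\Bigr)=\Oc(e^{-\kappa t}).
\]
The function $w(x)=b(x)-Ax$ satisfies $w=\Oc(|x|^2)$, $Dw=\Oc(|x|)$, and $D^2w=\Oc(1)$, so the chain rule gives $\|w\circ S^{-t}\|_{\Cc^2(B)}=\Oc(e^{-2\kappa t})$. Since $\frac{d}{dt}(e^{At}x_t)=-e^{At}w(x_t)$ and $2\kappa>5\lambda/4$, the limit
\begin{equation}\label{eq:f}
f(x)=\lim_{t\to\infty}e^{At}S^{-t}x=x-\int_0^\infty e^{At}w(S^{-t}x)\,dt
\end{equation}
exists in $\Cc^2(B)$. It satisfies $f(0)=0$ and $Df(0)=I$. Shrinking $B$, we make $f$ a diffeomorphism of $B$ onto its image.

By (II) and continuity,
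\begin{equation}\label{eq:inv}
S^{-t}\Dmf\subset\Dmf,\qquad S^{-t}\bar\Dmf\subset\bar\Dmf,\qquad t\ge0.
\end{equation}
Every backward orbit in $\bar\Dmf$ tends to $0$. Indeed, its set of limit points is invariant. If this set contained a nonzero point, then by (II) it would contain a nonzero point of $\Dmf$, contrary to (I). So $\bar\Dmf$ lies in the open set $\Umf$ of points whose backward orbits enter $B$. The limit \eqref{eq:f} exists on all of $\Umf$, and
\begin{equation}\label{eq:conj}
f(x)=e^{At}f(S^{-t}x),\qquad x\in\Umf,\ t\ge0.
\end{equation}
For any two points of $\Umf$, some $S^{-t}$ maps neighborhoods of both into $B$. Thus \eqref{eq:conj} shows that $f$ is an injective local $\Cc^2$ diffeomorphism on $\Umf$. Differentiating \eqref{eq:conj} at $t=0$ gives $Df\,b=Af$.

\smallskip
(b) We first show that $v=f(q_\pm)$ lies in $\R e_1$, for which we may assume $d\ge2$. The curve $\gamma$ is $\Cc^2$ and tangent to $e_1$, and $f(x)=x+\Oc(|x|^2)$. Hence $f^{(2)}(x)=\Oc(|f(x)|^2)$ as $x\to0$ along $\gamma$. For $x=S^{-t}q_\pm$ we have $f(x)=e^{-At}v$, so by \eqref{eq:exp} this reads
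\[
e^{-\lambda t}p_v'(-t)=\Oc(t^{2n}e^{-2\lambda t}),\qquad t\to\infty.
\]
The polynomial $p_v'$ must vanish identically, which means $v\in\R e_1$. By the labeling of $q_\pm$, we get $f(q_\pm)=\pm r_\pm e_1$ with $r_\pm>0$, and so $f(\gamma)=[-r_-,r_+]e_1$.

Now let $x\in\bar\Dmf$ satisfy $f(x)=\pm re_1$ with $r>0$. We must exclude two cases: $r>r_\pm$, and $r<r_\pm$ with $x\in\partial\Dmf$. By \eqref{eq:conj} and injectivity, an orbit arc runs from $q_\pm$ to $x$ in the first case and from $x$ to $q_\pm$ in the second. In both, the arc starts on $\partial\Dmf$ and ends in $\bar\Dmf$. By \eqref{eq:inv}, it avoids $\Dmf$ and lies in $\bar\Dmf$. So it lies in $\partial\Dmf$, which contradicts transversality at $q_\pm$.

\smallskip
(c) At $f(q_\pm)$, the differential of $y\mapsto y/y^{(1)}$ has kernel $\R e_1$, the tangent line of $f(\gamma)$. So the kernel of the differential of $f/f^{(1)}$ at $q_\pm$ is the tangent line of $\gamma$. By (IV), this differential is injective on the $(d-1)$-dimensional tangent space of $\partial\Dmf$, and the inverse function theorem applies.
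\end{proof}

\subsection{The diffusion up to its exit from $\Dmf$}

\begin{proof}[Proof of Lemma \ref{lem:chi}]
Apply It\^o's formula to $\chi_\eps(t)=\eps^{-1}e^{-At}f(X_\eps(t))$. Because $Df\,b=Af$, we obtain for $t\le\tau$
\[
\chi_\eps(t)=\frac{f(\eps\xi_\eps)}{\eps}+\int_0^te^{-As}F(X_\eps(s))\,dW(s)+\eps\int_0^te^{-As}G(X_\eps(s))\,ds.
\]
Here $F=Df\,\sigma$ and $G=\frac12\sum_{j,k}(\sigma\sigma^T)_{jk}\partial_j\partial_kf$ are continuous on the compact set $\bar\Dmf$, and $F(0)=\sigma(0)$.

The first term equals $\xi_\eps+\Oc(\eps|\xi_\eps|^2)$, so it tends to $\xi_0$ in probability. Since $\|e^{-As}\|$ decays exponentially, the last term is $\Oc(\eps)$ uniformly in $t$. For the same reason, the middle term stopped at $\tau$ is a martingale bounded in mean square, uniformly in $t$ and $\eps$. By Doob's inequality, $K_\eps$ is bounded in probability.

For each fixed $s\ge0$, it follows that $|Y_\eps(s\wedge\tau)|\le\eps e^{\|A\|s}K_\eps\toP0$, and therefore $X_\eps(s\wedge\tau)\toP0$. As $\dist(0,\partial\Dmf)>0$, we get $\Pp\{\tau\le s\}\to0$, that is, $\tau\toP\infty$. Consequently, the uniformly bounded matrices
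\[
\Delta_\eps(s)=\mathbf 1_{\{s<\tau\}}F(X_\eps(s\wedge\tau))-\sigma(0)
\]
tend to zero in probability for each $s$. It\^o's isometry and dominated convergence give
\[
\E\Bigl|\int_0^\tau e^{-As}F(X_\eps(s))\,dW(s)-N\Bigr|^2=\int_0^\infty\E\bigl\|e^{-As}\Delta_\eps(s)\bigr\|_{\mathrm{HS}}^2\,ds\to0,
\]
where $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert--Schmidt norm. Hence $\chi_\eps(\tau)\toP\xi_0+N=\chi$.
\end{proof}

\end{document}
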